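\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\Rhat}{\widehat{R}}
\newcommand{\Shat}{\widehat{S}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Ltp}{\otimes^{\mathbf{L}}}
\newcommand{\pows}[2]{#1[\![#2]\!]}
\newcommand{\ac}{\textup{\textsc{(ac)}}}
\newcommand{\uac}{\textup{\textsc{(uac)}}}
\newcommand{\acuac}{\textup{\textsc{(ac/uac)}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
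\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\syz}{syz}

\begin{document}

\title{Auslander's condition and artinian reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Auslander's condition, AB ring, artinian reduction, cosyzygy}

\subjclass[2020]{13D07, 13H10}

\begin{abstract}
  Christensen and Holm proved that Auslander's condition on a
  Cohen--Macaulay local ring is unaffected by completion, by adjunction
  of a variable, and by reduction modulo a regular sequence. We give a
  short proof that rests on Nakayama's lemma and textbook facts about
  injective resolutions. It compares the ring directly with an artinian
  quotient, taking a syzygy in the first argument of Ext and a cosyzygy
  in the second, and it needs no dualizing module. The same idea yields
  their theorems on transfer along local homomorphisms.
\end{abstract}

\maketitle

\section*{Introduction}

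\noindent
Over a noetherian ring $R$, the groups $\Ext_R^n(M,N)$ can vanish for
all large $n$ although $M$ has infinite projective dimension. One may
still hope that $M$ controls the degree in which the vanishing sets
in. Write $\Ext_R^{>b}(M,N)=0$ and $\Ext_R^{\gg 0}(M,N)=0$ for
vanishing in all degrees above $b$ and in all large degrees,
respectively. An integer $b\ge 0$ is an \emph{Auslander bound} for a
finitely generated module $M$ if the implication
\[
  \Ext_R^{\gg 0}(M,N)=0 \quad\Longrightarrow\quad \Ext_R^{>b}(M,N)=0
\]
is valid for all finitely generated modules $N$. Auslander's condition
on $R$ and its uniform version read as follows.
\begin{quote}\small
  \ac\ Each finitely generated $R$-module has an Auslander bound.

  \smallskip\noindent
  \uac\ A single integer is an Auslander bound for all of these modules.
\end{quote}
Jorgensen and \c{S}ega \cite{JS} showed that \ac\ can fail for
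commutative artinian rings. It is therefore of interest to know which
constructions preserve it.

For Cohen--Macaulay local rings $(R,\m)$ the basic answer is due to
Christensen and Holm \cite[thm.~2.3 and cor.~2.4]{CH}: each of the two
conditions holds for all or for none of the rings
\[
  R,\quad \Rhat,\quad \pows{R}{X},\quad R[X]_{(\m,X)},\quad
  \text{and}\quad R/(\y),
\]
where $\y$ is a regular sequence. Earlier, Huneke and Jorgensen
\cite[prop.~3.3]{HJ} had treated regular elements in Gorenstein rings,
and Christensen and Sather-Wagstaff \cite[thm.~4.4]{CSW} had treated
completion of excellent henselian Cohen--Macaulay rings. More recently,
Kimura, Lyle, and Soto Levins \cite{KLS} used depth formulas to study
the transfer of a stronger property, that $\dim R$ is a uniform bound.

The difficulty lies in the second argument of Ext, where passing to a
syzygy can destroy the vanishing. In \cite{CH} that argument is
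replaced by a maximal Cohen--Macaulay approximation \cite{AB}, and
base change is then carried out in the derived category. The
approximation requires a dualizing module, so the proof goes through
the completion and returns by faithfully flat descent.

We use a cosyzygy instead. Let $R$ have dimension $d$, and let $A$ be
its quotient by a maximal regular sequence. Given $M$ and $N$, set
\[
  M' = A\otimes_R(\text{$d$th syzygy of $M$})
  \quad\text{and}\quad
  N' = \Hom_R(A,\,\text{$d$th cosyzygy of $N$}).
\]
The cosyzygy is rarely finitely generated, but $N'$ always is, and for
$c\ge 0$ one has
\[
  \Ext_R^{>c+d}(M,N)=0 \quad\Longleftrightarrow\quad
  \Ext_A^{>c}(M',N')=0.
\]
This is the content of Section~\ref{sec:syz}. In
Section~\ref{sec:red} we conclude that $R$ and $A$ satisfy the same
conditions. The theorem of Christensen and Holm follows, because the
five rings above have an artinian quotient of this kind in common. The
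proof is complete at that point; it uses no dualizing modules,
approximations, derived categories, spectral sequences, or flat descent.

The last two sections recover the other theorems of \cite{CH}: descent
and ascent along local homomorphisms in Section~\ref{sec:hom}, and the
case of finite CM type in Section~\ref{sec:fin}.

The contribution here is the proof, and specifically the use of $N'$.
Lemma~\ref{lem:syz} is standard, see \c{S}ega \cite[lem.~4.3(1)]{Se},
and Lemma~\ref{lem:cosyz}(b) is a form of the familiar change of rings
computation, cf.~\cite[prop.~3.3]{HJ}. Truncating a resolution in order
to trade a complex for a module is also a known device; it has been
applied to Auslander bounds by Wei \cite[sec.~6]{We} over Artin
algebras, and by Soto Levins \cite[sec.~3]{So} under the hypothesis
$\Ext_R^{\gg0}(M,R)=0$.

\begin{center}
  $*\:*\:*$
\end{center}

In what follows, rings are commutative noetherian local, and $R$ has
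maximal ideal $\m$ and residue field $k$. Regular sequences are taken
in the maximal ideal. A statement about \acuac\ stands for two
statements, one for each condition.

\section{Syzygies and cosyzygies}
\label{sec:syz}

Throughout this section, $R$ is Cohen--Macaulay of dimension $d$, and
$\x=x_1,\dots,x_d$ is a maximal $R$-regular sequence. The artinian ring
$A=R/(\x)$ is called an \emph{artinian reduction} of $R$. We write
$\syz_i(M)$ for the $i$th syzygy in the minimal free resolution of a
finitely generated module $M$.

\begin{lem}
  \label{lem:syz}
  For every finitely generated $R$-module $M$ there is a finitely
  generated $A$-module $M'$ such that for all finitely generated
  $R$-modules $N$ and all $c\ge 0$ one has
  \[
    \Ext_R^{>c+d}(M,N)=0 \quad\Longleftrightarrow\quad
    \Ext_R^{>c+d}(M',N)=0.
  \]
\end{lem}

\begin{proof}
  Set $M_0=\syz_d(M)$ and $M_i=M_0/(x_1,\dots,x_i)M_0$, and let
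  $M'=M_d$. By dimension shifting, the condition on the left means
  $\Ext_R^{>c}(M_0,N)=0$. The module $M_0$ is zero or maximal
  Cohen--Macaulay, so $x_i$ acts injectively on $M_{i-1}$, and there
  are exact sequences
  \[
    \Ext_R^n(M_{i-1},N)\xrightarrow{x_i}\Ext_R^n(M_{i-1},N)\to
    \Ext_R^{n+1}(M_i,N)\to\Ext_R^{n+1}(M_{i-1},N).
  \]
  Hence $\Ext_R^{>e}(M_{i-1},N)=0$ implies $\Ext_R^{>e+1}(M_i,N)=0$ for
  every $e\ge0$, and Nakayama's lemma gives the converse. Apply this for
  $i=1,\dots,d$.
\end{proof}

The second lemma changes the ring.

\begin{lem}
  \label{lem:cosyz}
  For every finitely generated $R$-module $N$ there is a finitely
  generated $A$-module $N'$ such that the following hold for all
  $A$-modules $L$.
  \begin{enumerate}
  \item[(a)] One has $\Ext_A^n(L,N')\cong\Ext_R^{n+d}(L,N)$ for $n\ge1$.
  \item[(b)] If $N$ is an $A$-module and $\Ext_A^{>s}(L,N)=0$ holds for
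    some $s\ge1$, then one has $\Ext_A^n(L,N')\cong\Ext_A^n(L,N)$ for
    $n\ge s$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $I$ be the minimal injective resolution of $N$ over $R$, and set
  $J=\Hom_R(A,I)$. Each $I^i$ is a direct sum of injective hulls
  $E_R(R/\p)$, and only finitely many of the summands have $\p=\m$. The
  module $\Hom_R(A,E_R(R/\p))$ is zero for $\p\ne\m$, and for $\p=\m$
  it is $E_A(k)$, which has finite length; for these facts see
  \cite[secs.~3.1--3.2]{BH}. Thus $J$ is a complex of finitely
  generated injective $A$-modules. Denote its cocycles, coboundaries,
  and cohomology by $Z^i$, $B^i$, and $H^i$, and set $N'=Z^d$.

  (a): The Koszul complex on $\x$ resolves $A$, so
  $H^i=\Ext_R^i(A,N)$ is zero for $i>d$. Therefore,
  $J^d\to J^{d+1}\to\cdots$ is an injective resolution of $N'$. The
  claim now follows from the adjunction isomorphism
  $\Hom_A(L,J)\cong\Hom_R(L,I)$.

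  (b): As $\x$ annihilates $N$, the Koszul complex shows that $H^i$ is
  a direct sum of $\binom{d}{i}$ copies of $N$. In particular, $H^d$ is
  isomorphic to $N$, so it suffices to prove
  \[
    \Ext_A^n(L,Z^i)\cong\Ext_A^n(L,H^i)
    \quad\text{for $n\ge s$ and $i\ge0$.}
  \]
  For $i=0$ this is clear. If it holds for $i$, then one has
  $\Ext_A^{>s}(L,Z^i)=0$. Consider the exact sequences
  \[
    0\to Z^i\to J^i\to B^{i+1}\to0
    \quad\text{and}\quad
    0\to B^{i+1}\to Z^{i+1}\to H^{i+1}\to0.
  \]
  Since $J^i$ is injective, the first one yields
  $\Ext_A^n(L,B^{i+1})=0$ for $n\ge s$. The second one then gives the
  assertion for $i+1$.
\end{proof}

\section{Regular sequences, completion, and variables}
\label{sec:red}

Each half of the next result is read off from the two lemmas.

\begin{thm}
  \label{thm:red}
  Let $R$ be Cohen--Macaulay and $A$ an artinian reduction of $R$.
  Then $R$ satisfies \acuac\ if and only if $A$ does.
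\end{thm}

\begin{proof}
  ``If'': Let $M$ and $N$ be finitely generated $R$-modules.
  Lemmas~\ref{lem:syz} and~\ref{lem:cosyz}(a) show that for every
  $c\ge0$ one has
  \[
    \Ext_R^{>c+d}(M,N)=0 \quad\Longleftrightarrow\quad
    \Ext_A^{>c}(M',N')=0.
  \]
  The module $M'$ does not depend on $N$. So if $b$ is an Auslander
  bound for $M'$ over $A$, then $b+d$ is one for $M$ over $R$.

  ``Only if'': Let $L$ be a finitely generated $A$-module with
  Auslander bound $b$ over $R$. Let $N$ be a finitely generated
  $A$-module for which there is a largest $s\ge1$ with
  $\Ext_A^s(L,N)\ne0$. The two parts of Lemma~\ref{lem:cosyz} give
  \[
    \Ext_R^{n+d}(L,N)\cong\Ext_A^n(L,N)\quad\text{for $n\ge s$},
  \]
  which forces $s+d\le b$. Hence $\max\{0,b-d\}$ is an Auslander bound
  for $L$ over $A$.

  In both directions the new bound depends only on $b$ and $d$, so
  uniform bounds give uniform bounds.
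\end{proof}

We arrive at \cite[thm.~2.3 and cor.~2.4]{CH}.

\begin{thm}[Christensen and Holm]
  \label{thm:main}
  Let $R$ be Cohen--Macaulay and $\y$ an $R$-regular sequence. If one
  of the rings
  \[
    R,\quad \Rhat,\quad \pows{R}{X},\quad R[X]_{(\m,X)},\quad
    \text{and}\quad R/(\y)
  \]
  satisfies \acuac, then all five do.
\end{thm}

\begin{proof}
  Extend $\y$ to a maximal $R$-regular sequence $\x$ and set
  $A=R/(\x)$. The five rings are Cohen--Macaulay, and $A$ is an
  artinian reduction of each: divide $R$ and $\Rhat$ by $\x$, the next
  two rings by $X,\x$, and $R/(\y)$ by the remaining elements of $\x$.
  Now apply Theorem~\ref{thm:red}.
\end{proof}

\begin{rmk}
  The proof of Theorem~\ref{thm:red} shows that the least uniform bound
  for $R$ exceeds the one for $A$ by exactly $d$. Indeed, the former is
  at least $d$, as one has $\Ext_R^d(A,A)\ne0$ and $\Ext_R^{>d}(A,A)=0$.
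\end{rmk}

\begin{rmk}
  The vanishing hypothesis in Lemma~\ref{lem:cosyz}(b) is needed. For
  $R=\pows{k}{t}$ and $A=R/(t^2)$ one has $\Ext_R^{>1}(k,k)=0$, while
  $\Ext_A^n(k,k)$ is non-zero for all $n\ge0$. This example also shows
  that the short exact sequences in the proof of \cite[lem.~2.1]{CH}
  should be replaced by the long exact change of rings sequence. The
  statement of that lemma is not affected.
\end{rmk}

\section{Descent and ascent}
\label{sec:hom}

Over an artinian ring one can take cosyzygies of complexes without
losing finite generation. This gives descent along homomorphisms of
finite flat dimension, with no need to factor the homomorphism. The
base change computation below is the one in \cite[lem.~2.2]{CH}; the
cosyzygy replaces the approximation used there. Complexes are indexed
cohomologically.

\begin{lem}
  \label{lem:descent}
  Let $R\to A$ be a local homomorphism of finite flat dimension with
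  $A$ artinian. If $A$ satisfies \acuac, then so does $R$.
\end{lem}

\begin{proof}
  Let $G$ be a flat resolution of $A$ over $R$ of finite length $f$.
  Given a finitely generated $R$-module $M$, set $U=\syz_f(M)$, so that
  $\Tor^R_{>0}(U,A)=0$ holds. Let $b$ be an Auslander bound for the
  $A$-module $U\otimes_RA$. We show that $b$ is one for $U$; then $b+f$
  is one for $M$, and both assertions follow.

  Let $N$ be a finitely generated $R$-module for which there is a
  largest $s\ge1$ with $\Ext_R^s(U,N)\ne0$. The $A$-complex $N\Ltp_RA$
  has finitely generated cohomology, concentrated in degrees
  $-f,\dots,0$. Injective hulls of finitely generated $A$-modules are
  finitely generated, so this complex has a bounded below injective
  resolution $J$ by finitely generated modules. The module
  $N'=\Ker(J^0\to J^1)$ is finitely generated, and
  $J^0\to J^1\to\cdots$ is an injective resolution of it.

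  Let $F$ be the minimal free resolution of $U$. In the derived
  category of $R$ one has
  \begin{align*}
    \Hom_A(U\otimes_RA,J)
    &\simeq \RHom_A(U\Ltp_RA,\,N\Ltp_RA)\\
    &\simeq \Hom_R(F,N\otimes_RG)
     \;\cong\; \Hom_R(F,N)\otimes_RG.
  \end{align*}
  The first step uses $\Tor^R_{>0}(U,A)=0$, the second is adjunction,
  and the third holds because $F$ is degreewise finite free and $G$ is
  bounded. In degree $n\ge1$ the cohomology on the left is
  $\Ext_A^n(U\otimes_RA,N')$. The cohomology of $\Hom_R(F,N)$ ends in
  degree $s$. By right exactness of the tensor product, the cohomology
  on the right is therefore zero above degree $s$ and equal to
  $\Ext_R^s(U,N)\otimes_RA$ in degree $s$. This module maps onto
  $k\otimes_RA\ne0$, so one has $s\le b$.
\end{proof}

An \emph{AB ring} is a Gorenstein ring that satisfies \uac. For the
next result, which is \cite[thm.~4.1]{CH}, we quote the same two
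ring-theoretic facts as that paper: if $R\to S$ is a local homomorphism
of finite flat dimension and $S$ is Cohen--Macaulay, respectively
Gorenstein, then so is $R$; see \cite[(3.10)]{AFH} and
\cite[thm.~(2.4)]{AF}.

\begin{thm}
  Let $R\to S$ be a local homomorphism of finite flat dimension. If $S$
  is a Cohen--Macaulay ring that satisfies \acuac, then so is $R$. If
  $S$ is an AB ring, then so is $R$.
\end{thm}

\begin{proof}
  In view of the quoted facts, only \acuac\ has to be checked. An
  artinian reduction $A$ of $S$ satisfies \acuac\ by
  Theorem~\ref{thm:red}. It has a finite free resolution over $S$, and
  hence finite flat dimension over $R$. Apply Lemma~\ref{lem:descent}.
\end{proof}

For a local homomorphism $\varphi\colon R\to S$, a \emph{Cohen
  factorization} of the induced map $R\to\Shat$ is a factorization
$R\to R'\to\Shat$ into local homomorphisms, where $R'$ is complete, the
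first map is flat with regular closed fiber, and the second is
surjective. One calls $\varphi$ \emph{c.i.}\ if the kernel of
$R'\to\Shat$ is generated by a regular sequence for some Cohen
factorization; by Avramov \cite[(3.3)]{Av} this then holds for all of
them. The next statement contains \cite[thm.~4.3]{CH}, where $R$ and
$S$ are algebras over their common residue field. It is deduced from
Theorem~\ref{thm:main} in the same way as there.

\begin{thm}
  Let $R\to S$ be a c.i.\ local homomorphism that induces an
  isomorphism of residue fields. If $R$ is a Cohen--Macaulay ring that
  satisfies \acuac, then so is $S$. If $R$ is an AB ring, then so is
  $S$.
\end{thm}

\begin{proof}
  Set $R'=\pows{\Rhat}{Y_1,\dots,Y_n}$ and map it to $\Shat$ by sending
  the variables to generators of the maximal ideal $\n$ of $S$. This
  map is surjective on associated graded rings and hence surjective,
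  as $R'$ is complete. Thus $R\to R'\to\Shat$ is a Cohen factorization,
  and $\Shat$ is a quotient of $R'$ by a regular sequence. The
  Cohen--Macaulay and Gorenstein properties pass along the chain
  $R$, $\Rhat$, $R'$, $\Shat$, $S$, and by Theorem~\ref{thm:main} so
  does \acuac.
\end{proof}

\section{Finite CM type}
\label{sec:fin}

The remaining theorem of Christensen and Holm, \cite[thm.~1.2]{CH}, is
independent of the preceding sections. Their induction on the summands
of syzygies can be replaced by a count.

\begin{thm}
  Let $R$ be Cohen--Macaulay of dimension $d$, with only $r<\infty$
  isomorphism classes of indecomposable maximal Cohen--Macaulay modules.
  Then $R$ satisfies \uac\ with bound $d+r$.
\end{thm}

\begin{proof}
  Let $M$ and $N$ be finitely generated, and suppose that the last
  non-zero module $\Ext_R^n(M,N)$ occurs for $n=d+s$ with $s\ge1$. For
  $i=1,\dots,s$ the module $\syz_{d+s-i}(M)$ is maximal
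  Cohen--Macaulay, and its last non-zero Ext against $N$ is in degree
  $i$. The same is true of one of its indecomposable summands. The $s$
  summands so obtained are pairwise non-isomorphic, whence $s\le r$.
\end{proof}

\end{document}
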